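\documentclass[12pt,a4paper]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\om{\omega}
\def\si{\sigma}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\Td{Td}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\rank{rank}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{On the Index Formula for Operators with Shifts:\\[2pt]
A Proof by Finite Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{The Problem and the Main Theorem}

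Irrational rotations entered index theory with Connes' work on the
noncommutative torus~\cite{Con}. His operators are the model for
\emph{operators with shifts} on a closed manifold $M$,
\begin{equation}\label{op}
  D=\sum_{g\in\Ga}T_gD_g,\qquad (T_gu)(x)=u(g^{-1}x),
\end{equation}
where $\Ga$ is a group acting on $M$ and the $D_g$ are
pseudodifferential operators ($\Psi$DO). For finite $\Ga$,
Antonevich~\cite{Ant} expressed the index through the Lefschetz numbers
of an ordinary elliptic system. For infinite groups of isometries
satisfying a growth condition and a Diophantine condition,
Nazaikinskii, Savin, and Sternin~\cite{NSS1} obtained a formula that
gives the index as a series of integrals over fixed point sets.

The argument in~\cite{NSS1} passes to a Dirac type operator on the
cosphere bundle and applies the Connes--Moscovici local index formula.
This requires the meromorphic continuation of an infinite sum of zeta
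functions and the evaluation of their residues. The cohomological
version in~\cite{NSS2} is deduced from that result. The
monograph~\cite{NSS3} treats isometric actions in greater generality,
using periodicity and the direct image in the $K$-theory of crossed
products. Savin, Schrohe, and Sternin~\cite{SSS} found a more
elementary proof for a single isometry, by way of an operator in an
infinite-dimensional bundle over the mapping torus. Groups of the form
$\ZZ\times F$ with $F$ finite are treated by cyclic cohomology
in~\cite{AbSa}, and for finite extensions of abelian groups the index
is reduced to algebraic indices in~\cite{SaSc}.

Here we show that the formula of~\cite{NSS1}, in its full generality,
is a limit of the formulas for finite groups. The hypotheses force
$\Ga$ to be virtually abelian, so its action can be approximated by
actions of finite groups. The approximation does not change the index,
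and the Diophantine condition supplies a majorant for the dominated
convergence theorem. The only index theorem that we use is the
classical Lefschetz formula for an ordinary $\Psi$DO invariant under a
finite group. Some such input is unavoidable, since the case of trivial
$\Ga$ is the Atiyah--Singer theorem.

\paragraph{Borrowed ideas.}
Lemma~\ref{finite} is Antonevich's reduction, written in terms of
differential forms. Lemma~\ref{torus} adapts the commutator argument of
Bieberbach and Frobenius from the proof of Jordan's theorem~\cite{Fro};
its conclusion could also be drawn from polynomial growth and the Tits
alternative~\cite{Tits}. Lemma~\ref{approx} uses the classical transfer
of group cohomology. Replacing irrational rotations by rational ones is
a familiar device for rotation algebras (e.g., see~\cite{PV}), but we
have not seen it used to prove the present index formula.

\subsection{The operator algebra}

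\subsubsection{The group $\Ga$}

Let $G$ be a compact Lie group of isometries of a closed Riemannian
manifold $M$, and let $\Ga\subset G$ be a finitely generated dense
subgroup. Choose generators, let $\abs g$ be the word length, and put
$\ell(g)=1+\abs g$, so that $\ell(gh)\le\ell(g)\ell(h)$. The fixed point
set of $h\in G$ is denoted by $M^h$. We write $\dist$ for the minimum
of $1$ and the Riemannian distance and set $\dist(x,\varnothing)=1$.
There are two hypotheses.
\begin{enumerate}
\item (\emph{Polynomial growth}.) The number of $g\in\Ga$ with
$\abs g\le k$ is bounded by a polynomial in $k$.
\item (\emph{Diophantine condition}.) For some $N\ge0$ and
$0<c_0\le1$,
\begin{equation}\label{dio}
  \dist(gx,x)\ge c_0\,\ell(g)^{-N}\dist(x,M^g),
  \qquad g\in\Ga,\quad x\in M.
\end{equation}
\end{enumerate}
These are the hypotheses of~\cite{NSS1}; truncating the distance at $1$
can only weaken the second one. The group $G$ also acts on the cosphere
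bundle $S^*M$, on which we fix an invariant metric.

\subsubsection{Operators and symbols}

In~\eqref{op}, the $D_g$ are classical $m\times m$ matrix $\Psi$DO of
order $\le r$. They are assumed to \emph{decay rapidly}: each Fr\'echet
seminorm of $D_g$ is $O(\ell(g)^{-k})$ for all $k$. By polynomial
growth, the series converges absolutely in the norm of operators
$H^s\to H^{s-r}$.

Let $\La(S^*M)_\Ga$ be the algebra of rapidly decaying functions on
$\Ga$ whose values are smooth $m\times m$ matrix forms on $S^*M$, with
\begin{equation}\label{prod}
  (\om\eta)(g)=\sum_{kl=g}l^*\om(k)\wedge\eta(l),
  \qquad (d\om)(g)=d(\om(g)).
\end{equation}
This is the multiplication rule for the sums $\sum_gT_g\,\om(g)$. The
forms of degree zero make up the subalgebra $C^\infty(S^*M)_\Ga$. The
\emph{symbol} of $D$ is the element $\si(D)\colon g\mapsto\si(D_g)$ of
this subalgebra, where $\si(D_g)$ is the principal symbol of order $r$.

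\subsubsection{Ellipticity}

We call $D$ \emph{elliptic} if $\si(D)$ is invertible in
$C^\infty(S^*M)_\Ga$. This is the property needed to write down the
index formula, and it is the notion used in~\cite{NSS1}. Indeed, by
Schweitzer's theorem~\cite{Sch}, an element of $C^\infty(S^*M)_\Ga$
invertible in the $C^*$-crossed product has its inverse in
$C^\infty(S^*M)_\Ga$. Moreover, for connected $M$ the action on $S^*M$
is topologically free, so that the crossed product acts faithfully on
$L^2(S^*M,\CC^m)$~\cite{AnLe}, and invertibility can be tested there.
These facts only reconcile the definitions and are not used below.

\subsection{Main theorem}

\subsubsection{Notation}

The Chern--Simons character of an invertible $a\in C^\infty(S^*M)_\Ga$
is
\begin{equation}\label{cs}
  \ch a=\sum_{j\ge0}\gamma_j\tr\bigl[(a^{-1}da)^{2j+1}\bigr],
  \qquad \gamma_j=\frac{j!}{(2\pi i)^{j+1}(2j+1)!},
\end{equation}
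where $\tr$ is the matrix trace. Its value $\ch a(g)$ at $g\in\Ga$ is a
scalar form on $S^*M$.

For $h\in G$, the connected components $M_h$ of $M^h$ are closed
submanifolds. Along $M_h$ one has $TM=TM_h\oplus NM_h$, where
$TM_h=\ker(1-dh)$. The Levi-Civita connection commutes with $dh$ and
hence preserves this splitting. We use it to form the Todd form of
$T^*M_h\otimes\CC$ and the form
\begin{equation}\label{den}
  \ch\lambda_{-1}(NM_h\otimes\CC)(h)
  =\det\nolimits_{NM_h}\bigl(1-dh\,e^{-\Omega/2\pi i}\bigr),
\end{equation}
where $\Omega$ is the curvature of $NM_h$. (Any other $G$-invariant
connection on $TM$ would do, with the same proof.) The component of
degree zero in~\eqref{den} is $\det_{NM_h}(1-dh)\ne0$, so this form is
invertible.

The cosphere bundles $S^*M_h$ together make up the fixed point set of
$h$ in $S^*M$. We orient $T^*M_h$ by the complex coordinates
$\xi_j+ix_j$ and orient $S^*M_h$ so that
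$S^*M_h\times\RR_+\to T^*M_h$ preserves orientation.\footnote{The
order of the two factors is implicit in~\cite{NSS1}. It is dictated by
the Toeplitz operator with symbol $e^{ix}$ on the circle, which has
index $-1$.} For a continuous scalar form $\om$ on $S^*M$, put
\begin{equation}\label{J}
  J_h(\om)=\sum_{M_h}\int_{S^*M_h}\mathcal T_h\wedge\om,
  \qquad
  \mathcal T_h=\frac{\Td(T^*M_h\otimes\CC)}
                    {\ch\lambda_{-1}(NM_h\otimes\CC)(h)}.
\end{equation}
The construction is natural with respect to $G$, and so
\begin{equation}\label{nat}
  J_{khk^{-1}}(\om)=J_h(k^*\om),\qquad h,k\in G.
\end{equation}

\subsubsection{The index formula}

\begin{theorem}\label{main}
An elliptic operator~\eqref{op} is Fredholm from $H^s$ to $H^{s-r}$ for
every $s$, and
\begin{equation}\label{formula}
  \ind D=\sum_{g\in\Ga}\sum_{M_g}\int_{S^*M_g}
  \frac{\Td(T^*M_g\otimes\CC)}{\ch\lambda_{-1}(NM_g\otimes\CC)(g)}
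  \,\ch\si(D)(g).
\end{equation}
The denominators are invertible, and the double series is absolutely
convergent.
\end{theorem}

\begin{remark}
Unlike~\cite{NSS1}, we need no orientation of $M$. Also,
Lemma~\ref{torus} uses only~\eqref{dio} and shows that $\Ga$ is
virtually abelian. Thus the first hypothesis follows from the second.
\end{remark}

\section{Proof of the Index Formula}

The Laplacian $\Delta$ commutes with all shifts. Replacing $D$ by
$(1+\Delta)^{(s-r)/2}D(1+\Delta)^{-s/2}$ changes neither the symbol nor
the Fredholm property and index, so we assume that $D$ has order zero
and acts on $L^2$. We write $a=\si(D)$ and $b=a^{-1}$.

We first replace $\Ga$ by finite groups, then compute the index for a
finite group, and finally pass to the limit. Throughout, $G$ is realized
as a group of unitary matrices, and its Lie algebra carries an
invariant inner product. The letters $c,C,C_1$ denote positive
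constants independent of the group elements and of the approximation
number $n$, unless stated otherwise.

\subsection{Reduction to finite groups}

\subsubsection{The closure of $\Ga$}

\begin{lemma}\label{torus}
The identity component $\TT$ of $G$ is a torus.
\end{lemma}

\begin{proof}
We use two properties of unitary matrices. The commutator
$[g,h]=ghg^{-1}h^{-1}$ satisfies
$\norm{[g,h]-1}=\norm{gh-hg}\le2\norm{g-1}\,\norm{h-1}$, and every
$g\ne1$ has a power with $\norm{g^j-1}\ge1$.

By compactness, each $h\in G$ with $\norm{h-1}\ge1$ moves some point
by at least $c$. So for $g\ne1$ there are $j$ and $x$ with
$c\le\dist(g^jx,x)\le2\dist(x,M^g)$. Since $\dist(gx,x)\le C\norm{g-1}$,
condition~\eqref{dio} gives
\begin{equation}\label{gap}
  \norm{g-1}\ge c\,\ell(g)^{-N},\qquad g\in\Ga\setminus\{1\}.
\end{equation}

Take $g,h\in\Ga$ within $2^{-N-2}$ of the identity, and set $h_0=h$ and
$h_{j+1}=[g,h_j]$. By induction,
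\[
  \norm{h_j-1}\le\tfrac14\,2^{-(N+1)j},\qquad
  \abs{h_j}+2\abs g\le2^j(\abs h+2\abs g).
\]
In view of~\eqref{gap}, $h_j=1$ for large $j$. Suppose that $h_{j+1}=1$
with $j\ge1$. Then $g$ commutes with $h_j$, and iterating the relation
$gh_{j-1}g^{-1}=h_jh_{j-1}$ yields $h_j^{\,i}=[g^i,h_{j-1}]$. Hence
$\norm{h_j^{\,i}-1}\le2\norm{h_{j-1}-1}\le\frac12$ for all $i\ge1$, and
$h_j=1$. Descending, we find that $h_1=1$, that is, $gh=hg$. As $\Ga$
is dense, any two elements of $G$ sufficiently close to $1$ commute.
\end{proof}

\subsubsection{Approximation of the action}

For $g\in\Ga$, let $H_g\subset G$ be the closure of the cyclic group
generated by $g$. It fixes $M^g$ pointwise.

\begin{lemma}\label{approx}
There are homomorphisms $\rho_n\colon\Ga\to G$, $n=1,2,\dots$, with
finite images and a positive integer $\nu$ such that, for all $g\in\Ga$,
\begin{enumerate}
\item[\textup{(a)}] $\rho_n(g)^{\nu n}=1$\textup;
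\item[\textup{(b)}] $\rho_n(g)=e^{v}(e^{u}g)e^{-v}$, where $u=u_n(g)$
lies in the Lie algebra of $H_g$, $\abs u\le C\ell(g)/n$, and
$v=v_n(g)\to0$ as $n\to\infty$.
\end{enumerate}
In particular, $\rho_n(g)\to g$.
\end{lemma}

\begin{proof}
Call $z\colon\Ga\to\TT$ a \emph{cocycle} if
$z(gh)=z(g)\cdot gz(h)g^{-1}$, or equivalently, if $g\mapsto z(g)g$ is
a homomorphism. Cocycles form a compact abelian Lie group under
pointwise multiplication, because evaluation on the generators
identifies them with a closed subgroup of a power of $\TT$.

Let $q$ be the order of $G/\TT$, choose a representative $s_w$ of each
coset $w$, and put
\[
  \tau(g)=\prod_{w\in G/\TT}g\,s_w\,s_{gw}^{-1}\in\TT .
\]
The identity
$gh\,s_ws_{ghw}^{-1}=g(hs_ws_{hw}^{-1})g^{-1}\cdot g\,s_{hw}s_{ghw}^{-1}$
shows that $\tau$ is a cocycle, and $\tau(t)=t^q$ for
$t\in\Ga\cap\TT$. Let $Z$ be the closed group of cocycles generated by
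$\tau$. Then
\begin{equation}\label{inH}
  z(t)\in H_t\qquad\text{for } z\in Z,\quad t\in\Ga\cap\TT.
\end{equation}
An element $\zeta$ of the Lie algebra of $Z$ is a function on $\Ga$
with values in the Lie algebra $\mathfrak t$ of $\TT$ such that
$\zeta(gh)=\zeta(g)+\Ad_g\zeta(h)$. Therefore,
$\abs{\zeta(g)}\le C\abs\zeta\,\ell(g)$.

Some power $\tau^p$, $p\ge1$, lies in the identity component of $Z$.
This component is a torus and hence the image of a bounded set under
$\exp$. So we can choose $\zeta_n$ with
$\exp(pqn\,\zeta_n)=\tau^{-pn}$ and $\abs{\zeta_n}\le C/n$. Define
\[
  \rho_n(g)=e^{\zeta_n(g)}g .
\]
For $t\in\Ga\cap\TT$, we get $\rho_n(t)^{pqn}=\tau(t)^{-pn}t^{pqn}=1$.
Thus $\rho_n$ maps the finite index subgroup $\Ga\cap\TT$ into a finite
subgroup of $\TT$, and its image is finite. Since $g^q\in\Ga\cap\TT$,
assertion~(a) holds with $\nu=pq^2$.

The operator $\Ad_g$ on $\mathfrak t$ is orthogonal, so
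$\zeta_n(g)=u+v-\Ad_gv$ with unique $u\in\ker(1-\Ad_g)$ and
$v\perp\ker(1-\Ad_g)$. This gives the factorization in~(b), the bound
$\abs u\le\abs{\zeta_n(g)}\le C\ell(g)/n$, and the convergence $v\to0$.
Finally, $\zeta_n(g^q)=\sum_{j=0}^{q-1}\Ad_g^j\zeta_n(g)=qu$, so
by~\eqref{inH} the one-parameter group generated by $u$ lies in $H_g$.
\end{proof}

\subsubsection{Stability of the index}

Consider the operators
\[
  D^{(n)}=\sum_{g\in\Ga}T_{\rho_n(g)}D_g,
\]
each of which involves only a finite group of shifts. In general, they
do not tend to $D$ in norm. However, their products with suitable
parametrices do converge in norm, and this is enough.

\begin{lemma}\label{stable}
The operator $D$ is Fredholm. For large $n$, so is $D^{(n)}$, and
$\ind D^{(n)}=\ind D$.
\end{lemma}

\begin{proof}
We allow $n=\infty$, with $\rho_\infty(g)=g$ and $D^{(\infty)}=D$. Apply
a continuous linear quantization to $b(g)$ to obtain rapidly decaying
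$\Psi$DO $Q_g$ of order zero, and put $Q^{(n)}=\sum_gT_{\rho_n(g)}Q_g$
and $Q=Q^{(\infty)}$. Then
\[
  Q^{(n)}D^{(n)}=1+\sum_gT_{\rho_n(g)}R_g^{(n)},\qquad
  R_g^{(n)}=\sum_{kl=g}T_{\rho_n(l)}^{-1}Q_kT_{\rho_n(l)}D_l
  -\delta_{g,1}.
\]
For a $\Psi$DO $A$ of order zero, the map $h\mapsto T_h^{-1}AT_h$ is
norm continuous on $G$, because the commutator of $A$ with a vector
field is bounded. Since $\sum_{k,l}\norm{Q_k}\norm{D_l}<\infty$,
dominated convergence gives
$\sum_g\norm{R_g^{(n)}-R_g^{(\infty)}}\to0$. Next, $R_g^{(\infty)}$ has
principal symbol $(ba-1)(g)=0$ and so is compact. The strong
convergence $T_{\rho_n(g)}\to T_g$ therefore implies that
$T_{\rho_n(g)}R_g^{(\infty)}\to T_gR_g^{(\infty)}$ in norm. Summing over
$g$, we see that $QD-1$ is compact and $Q^{(n)}D^{(n)}\to QD$ in norm.
In the same way, $DQ-1$ is compact and $D^{(n)}Q^{(n)}\to DQ$ in norm.

Choose a circle about $0$ of radius less than $1$ that avoids the
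spectra of $QD$ and $DQ$. For large $n$, including $n=\infty$, it
defines Riesz projections $\Pi_n$ of $Q^{(n)}D^{(n)}$ and $\Pi_n'$ of
$D^{(n)}Q^{(n)}$. They converge in norm to the finite rank projections
$\Pi_\infty$ and $\Pi'_\infty$, so their ranks are eventually those of
the limits. We have $D^{(n)}\Pi_n=\Pi_n'D^{(n)}$ and
$Q^{(n)}\Pi_n'=\Pi_nQ^{(n)}$. The restriction
$D^{(n)}\colon\ker\Pi_n\to\ker\Pi_n'$ is invertible, since both of its
compositions with $Q^{(n)}$ are. Hence $D^{(n)}$ is Fredholm, and
$\ind D^{(n)}=\rank\Pi_n-\rank\Pi_n'$.
\end{proof}

\subsection{Computation of the index for a finite group}

\subsubsection{The Lefschetz formula}

Let $F\subset G$ be a finite subgroup, and let $f\mapsto f_V$ be a
unitary representation of $F$ in a finite-dimensional space $V$. Let
$P$ be an elliptic $\Psi$DO of order zero on $L^2(M,V)$ commuting with
the operators $f_VT_f$. The theorem of Atiyah, Segal, and Singer
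(\cite[\S2]{AS2} and \cite[\S3]{AS3}) states that
\[
  L(f,P):=\tr\bigl(f|_{\ker P}\bigr)-\tr\bigl(f|_{\coker P}\bigr)
  =\sum_{M_f}\int_{T^*M_f}\mathcal T_f\wedge\ch[\si(P)](f).
\]
Here $\ch[\si(P)](f)$ is the compactly supported Chern character,
localized at $f$, of the class of the symbol in $K_F(T^*M)$. The factor
$(-1)^{\dim M_f}$ of~\cite{AS3} is absorbed in our orientation.

Let us rewrite this by the usual transgression. Put
$\theta=\si(P)^{-1}d\si(P)$, and let $\chi=\chi(\abs\xi)$ be a smooth
function equal to $0$ near zero and to $1$ near infinity. The symbol
intertwines the connections $d+\chi\theta$ and $d$ near infinity. So
$\ch[\si(P)](f)$ is represented by $\tr f_V(e^{-\Theta/2\pi i}-1)$,
where $\Theta=d\chi\wedge\theta+(\chi^2-\chi)\theta^2$. Only the terms
containing $d\chi$ can contribute to the integral. As $f_V$ commutes
with $\theta$ on $T^*M_f$, these terms are
\[
  \sum_{j\ge0}\frac{(\chi-\chi^2)^j}{(2\pi i)^{j+1}j!}\,
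  \tr\bigl(f_V\theta^{2j+1}\bigr)\wedge d\chi .
\]
Since $\int_0^1(\chi-\chi^2)^jd\chi=(j!)^2/(2j+1)!$, we obtain
\begin{equation}\label{lef}
  L(f,P)=J_f\Bigl(\sum_{j\ge0}\gamma_j
  \tr\bigl(f_V\theta^{2j+1}\bigr)\Bigr).
\end{equation}

\subsubsection{Operators with a finite group of shifts}

\begin{lemma}\label{finite}
Let $F\subset G$ be a finite subgroup, and let $A=\sum_{f\in F}T_fA_f$
have order zero. Suppose that the symbol $\alpha=\si(A)$ has an inverse
with continuous coefficients for the product~\eqref{prod} over $F$.
Then, with $\ch\alpha$ given by~\eqref{cs},
\[
  \ind A=\sum_{f\in F}J_f\bigl(\ch\alpha(f)\bigr).
\]
\end{lemma}

\begin{proof}
Take $V=\bigoplus_{k\in F}\CC^m$ with $(f_Vv)_k=v_{f^{-1}k}$, and let
$P$ be the $\Psi$DO on $L^2(M,V)$ with blocks
$P_{k,l}=T_lA_{k^{-1}l}T_l^{-1}$. Since $P_{fk,fl}=T_fP_{k,l}T_f^{-1}$,
it commutes with $f_VT_f$. The $F$-invariant vectors are those of the
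form $(T_ku)_{k\in F}$, and $P$ takes such a vector to
$(T_kAu)_{k\in F}$. Thus $A$ is the restriction of $P$ to the invariant
vectors.

To a function $\om$ on $F$ with values in matrix forms, assign the
block matrix $\widetilde\om_{k,l}=(l^{-1})^*\om(k^{-1}l)$.
By~\eqref{prod}, this assignment is a unital homomorphism commuting
with $d$. We have $\si(P)=\widetilde\alpha$, so $P$ is elliptic and
$\ind A=\abs F^{-1}\sum_fL(f,P)$. Furthermore,
\[
  \tr(f_V\widetilde\om)=\sum_{k\in F}\tr\widetilde\om_{f^{-1}k,k}
  =\sum_{k\in F}(k^{-1})^*\tr\om(k^{-1}fk).
\]
Now~\eqref{lef} and~\eqref{nat} give
$L(f,P)=\sum_kJ_{k^{-1}fk}\bigl(\ch\alpha(k^{-1}fk)\bigr)$, and it
remains to average over $f$.
\end{proof}

\subsection{Estimates of the fixed point terms}

For $h\in G$, let $\delta(h)>0$ be the least of the numbers $1$ and
$\abs{1-\lambda}$, where $\lambda$ runs over the eigenvalues of $dh$ on
the normal bundles $NM_h$. Note that, for $0<\kappa\le1$,
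\begin{equation}\label{eig}
  \dist(hx,x)\ge\kappa\dist(x,M^h)\ \text{ for all }x
  \quad\Longrightarrow\quad\delta(h)\ge\kappa .
\end{equation}
Indeed, if $x=\exp_y(tw)$ with $w$ a unit normal vector at $y\in M^h$
and $t\to+0$, then $\dist(x,M^h)=t$ and
$\dist(hx,x)=t\abs{dh(w)-w}+o(t)$.

We write $\norm\om_\infty$ for the supremum norm of a (matrix) form
on $S^*M$, taking at each point the operator norm of exterior
multiplication by $\om$. This norm is $G$-invariant and
submultiplicative.

\begin{lemma}\label{bound}
With $L=\dim M(\dim M+1)$, one has
\[
  \sum_{M_h}\Bigl|\int_{S^*M_h}\mathcal T_h\wedge\om\Bigr|
  \le C\,\delta(h)^{-L}\norm\om_\infty,\qquad h\in G.
\]
\end{lemma}

\begin{proof}
The curvatures of $TM_h$ and $NM_h$ are restrictions of the curvature
of $M$, and $dh$ is orthogonal. So the numerator and the denominator of
$\mathcal T_h$ are bounded uniformly in $h$. The degree zero part of
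the denominator is at least $\delta(h)^{\dim M}$ in modulus. Inverting
the denominator by a finite geometric series, we get
$\norm{\mathcal T_h}_\infty\le C\delta(h)^{-L}$.

It remains to bound the total volume of the fixed point set of $h$ in
$S^*M$, each component being measured in its own dimension. Let
$\varepsilon$ be less than the injectivity radius of $S^*M$. The fixed
points within distance $\varepsilon$ of a given fixed point form the
exponential image of an $\varepsilon$-ball in a linear subspace, and
the volume of this image is at most $C$. Fix a finite cover of $S^*M$
by open balls of radius $\varepsilon/2$. The fixed points in each ball
lie in one such image, and the bound follows.
\end{proof}

By~\eqref{dio} and~\eqref{eig}, $\delta(g)\ge c_0\ell(g)^{-N}$ for
$g\in\Ga$. Since $\ch a$ decays rapidly, Lemma~\ref{bound} already
proves the absolute convergence of~\eqref{formula}. We need a similar
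estimate for the approximations.

\begin{lemma}\label{limit}
Let $K=L(N+1)$. For each $g\in\Ga$ and each continuous form $\om$,
\[
  \abs{J_{\rho_n(g)}(\om)}\le C\ell(g)^K\norm\om_\infty
  \quad\text{for all }n,\qquad
  \lim_{n\to\infty}J_{\rho_n(g)}(\om)=J_g(\om).
\]
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{approx}(b), put $h=e^ug\in H_g$. Then
$M^g\subset M^h$ and $\delta(\rho_n(g))=\delta(h)$. The Killing field of
$u$ vanishes on $M^g$ and has $C^1$ norm at most $C\abs u$. Its length
at $x$ is therefore at most $C\abs u\dist(x,M^g)$, and this length is
constant along the trajectory of $x$. Hence
\[
  \dist(hx,gx)=\dist(e^ux,x)\le C_1\frac{\ell(g)}n\dist(x,M^g).
\]
Consider two cases.

If $n\ge2C_1c_0^{-1}\ell(g)^{N+1}$, then~\eqref{dio} and the triangle
inequality give
$\dist(hx,x)\ge\frac12c_0\ell(g)^{-N}\dist(x,M^g)$. Thus $M^h=M^g$, and
$\delta(h)\ge\frac12c_0\ell(g)^{-N}$ by~\eqref{eig}.

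If $n<2C_1c_0^{-1}\ell(g)^{N+1}$, we use Lemma~\ref{approx}(a) instead.
The normal eigenvalues of $dh$ are $(\nu n)$th roots of unity other
than $1$, so $\delta(h)\ge(\nu n)^{-1}\ge c\,\ell(g)^{-N-1}$.

In both cases, the desired bound follows from Lemma~\ref{bound}.

Now fix $g$ and let $n\to\infty$. Eventually the first case applies, so
the integrals defining $J_h$ and $J_g$ are taken over the same
manifolds. Since $h\to g$ and $v\to0$, we have
$\mathcal T_h\to\mathcal T_g$ and $(e^v)^*\om\to\om$ uniformly.
By~\eqref{nat}, $J_{\rho_n(g)}(\om)=J_h((e^v)^*\om)\to J_g(\om)$.
\end{proof}

\subsection{End of the proof}

Let $\mathcal B$ be the Banach space of functions $\om$ on $\Ga$ with
values in continuous matrix forms on $S^*M$ and with finite norm
\[
  \norm\om=\sum_{g\in\Ga}\ell(g)^K\norm{\om(g)}_\infty .
\]
It contains $a$, $b$, and $da$. Let $*_n$ be the product~\eqref{prod}
with $l^*$ replaced by $\rho_n(l)^*$. All these products are
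associative, have the same unit, and satisfy
$\norm{\om*_n\eta}\le\norm\om\norm\eta$. By dominated convergence,
$\om*_n\eta\to\om\eta$ in $\mathcal B$. Because of the uniform bound,
this remains true if $\om$ and $\eta$ are replaced by sequences
converging to them.

In particular, $b*_na\to1$ and $a*_nb\to1$. By the Neumann series, for
large $n$ the element $a$ has an inverse $b_n$ for the product $*_n$,
and $b_n\to b$. Let $\om_n$ be the expression~\eqref{cs} computed with
$b_n$, $da$, and the product $*_n$. The sum in~\eqref{cs} is finite, so
\begin{equation}\label{conv}
  \norm{\om_n-\ch a}\to0 .
\end{equation}

Put $F=\rho_n(\Ga)$ and $\overline\om(f)=\sum_{\rho_n(g)=f}\om(g)$. The
map $\om\mapsto\overline\om$ is unital and takes $*_n$ to the
product~\eqref{prod} over $F$. Viewed as an operator with shifts in
$F$, the operator $D^{(n)}$ has symbol $\overline a$. The inverse of
this symbol is $\overline{b_n}$, and $d\overline a=\overline{da}$, so
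that $\ch\overline a=\overline{\om_n}$. Lemmas~\ref{stable}
and~\ref{finite} now give, for large $n$,
\[
  \ind D=\ind D^{(n)}
  =\sum_{f\in F}J_f\bigl(\overline{\om_n}(f)\bigr)
  =\sum_{g\in\Ga}J_{\rho_n(g)}\bigl(\om_n(g)\bigr).
\]
By the bound in Lemma~\ref{limit}, the last sum differs from
$\sum_gJ_{\rho_n(g)}(\ch a(g))$ by at most $C\norm{\om_n-\ch a}$, which
tends to zero by~\eqref{conv}. By the same lemma, the terms of the new
sum tend to $J_g(\ch a(g))$ and have the summable majorant
$C\ell(g)^K\norm{\ch a(g)}_\infty$. Letting $n\to\infty$, we obtain
\[
  \ind D=\sum_{g\in\Ga}J_g\bigl(\ch a(g)\bigr),
\]
which is~\eqref{formula}. This proves Theorem~\ref{main}. \qed

\end{document}
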